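\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ese}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\X{\mathbb X}
\def\Y{\mathbb Y}
\def\W{\mathbb W}
\def\F{\mathcal F}
\def\En{\mathcal E}
\def\e{\epsilon}

\title{A necessary and sufficient condition for the Fukushima decomposition of window processes.\\
Quadratic variation of functionals of the window Brownian motion.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a continuous weak Dirichlet process and let $X(\cdot)$ be its window process. Di Girolami and Russo obtained a Fukushima decomposition of $F(t,X_t(\cdot))$ when $X$ has finite quadratic variation and the Fr\'echet derivative of $F$ satisfies structural assumptions. We determine, in an arbitrary filtration, the processes for which the decomposition holds for every $F$ of class $C^{0,1}$. They are characterized by a bound on conditional variances, which we call finite Lipschitz energy. Finite quadratic variation is neither necessary nor sufficient. In fact, every continuous adapted process starting from zero is a linear $C^{0,1}$ functional of the window of a zero quadratic variation process. For finite quadratic variation processes we find the optimal rate in the support predictability condition. Finally, we show that every $C^1$ functional of the window Brownian motion has a quadratic variation, and we compute it.
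\end{abstract}

\noindent[\textbf{2020 Math Subject Classification}:] 60H05, 60G44, 60G15, 60H30.

\medskip
\noindent\textbf{Key words and phrases} Calculus via regularization, Weak Dirichlet processes, Window processes, Fukushima decomposition, Path-dependent functionals.

\section{Introduction}

In the calculus via regularization, surveyed in \cite{RV}, the bracket of two processes is obtained by averaging products of their increments. We work with a filtration $(\F_t)$ satisfying the usual conditions. Processes are indexed by $[0,T]$ and are kept constant before $0$ and after $T$.

\begin{dfn}
For continuous real processes $X,Y$ and $\e>0$, put
\[
[X,Y]^\e_t=\frac1\e\int_0^t(X_{s+\e}-X_s)(Y_{s+\e}-Y_s)\,ds .
\]
If this converges in probability for each $t$ as $\e\to0$, and the limit has a continuous modification, that modification is the \textbf{covariation} $[X,Y]$. We write $[X]^\e=[X,X]^\e$ and $[X]=[X,X]$. When $[X]$ exists, $X$ has \textbf{finite quadratic variation}.
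\end{dfn}

\begin{dfn}
A continuous adapted process $A$ is \textbf{martingale orthogonal} if $[A,N]=0$ for all continuous local martingales $N$. A process $X=M+A$, where $M$ is a continuous local martingale and $A$ is martingale orthogonal with $A_0=0$, is a \textbf{weak Dirichlet process}. It is a \textbf{Dirichlet process} if moreover $[A]=0$.
\end{dfn}

The decomposition is unique; see \cite{ER,GR} for the origin of this notion. Let $B=C([-T,0])$, with the uniform norm. The \textbf{window process} of $X$ is the $B$-valued process $\X=X(\cdot)$ given by $\X_t(r)=X_{t+r}$. A continuous function $F:[0,T]\times B\to\R$ is of class $C^{0,1}$ if its Fr\'echet derivative $DF(t,\eta)$ in $\eta$ exists and is continuous in $(t,\eta)$. This derivative is a signed measure on $[-T,0]$, and continuity refers to the total variation norm. For a compact set $K\subset B$ we put
\[
D^{\delta_0}F(t,\eta)=DF(t,\eta)(\{0\}),\qquad
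m_K(t,\e)=\sup_{\eta\in K}|DF(t,\eta)|\big([-\e,0[\big).
\]
Our subject is the \textbf{Fukushima decomposition}
\begin{equation}\label{eq:FD}
F(t,\X_t)=F(0,\X_0)+\int_0^tD^{\delta_0}F(s,\X_s)\,dM_s+A^F_t,
\qquad A^F\text{ martingale orthogonal},
\end{equation}
for a weak Dirichlet process $X=M+A$. The following results are known.

\begin{description}
\item[a)] If $F(t,\eta)=f(t,\eta(0))$ with $f\in C^{0,1}$, then \eqref{eq:FD} holds whenever $X$ has finite quadratic variation \cite{GR}. Bandini and Russo \cite{BR} only need $[X]^\e_T$ to be bounded in probability, and they allow jumps. Related results for brackets along subdivisions are in \cite{CJMS}.
\item[b)] Di Girolami and Russo \cite[Section 5]{DGR} proved \eqref{eq:FD} for finite quadratic variation processes in two cases. In the first, $DF$ is continuous with values in $\mathcal D_a\oplus L^2$, where $\mathcal D_a$ is spanned by finitely many fixed Dirac masses. In the second, $F$ has their \emph{support predictability property}, of which their proof uses the consequence $\int_0^Tm_K(t,\e)\,dt=O(\e)$.
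\item[c)] Bouchard, Loeper and Tan \cite{BLT} use Dupire's vertical derivative, again for finite quadratic variation processes; see \cite{BV} for jumps. They show that, for a given pair $(F,X)$, the decomposition is equivalent to the vanishing of a remainder tested against every continuous martingale. Their Section 2.3 gives sufficient conditions for this. One of them covers Fr\'echet derivatives dominated by a single finite measure, and others require $X$ to be a semimartingale.
\item[d)] If $X$ is a Dirichlet process, $F$ does not depend on time and $DF$ is continuous with values in $\mathcal D_a\oplus L^2$, then $[F(\X)]$ exists and is computed in \cite[Section 5]{DGR}.
\end{description}

In view of a), one would like \eqref{eq:FD} to hold for all $F\in C^{0,1}$ and all weak Dirichlet processes with finite quadratic variation. We show that this is false, and we find the hypothesis on $X$ that has to replace finite quadratic variation.

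\begin{itemize}
\item Theorem \ref{thm:main} is the main result. It states that \eqref{eq:FD} holds for every $F\in C^{0,1}$ \emph{if and only if} $X$ has finite Lipschitz energy (Definition \ref{def:energy}). This condition is explicit for Gaussian Volterra processes, and it holds for some processes whose approximate brackets $[X]^\e_T$ are unbounded. It also holds for semimartingales, but in that case the conclusion is close to \cite[Section 2.3]{BLT} and we do not claim it as new.
\item Theorem \ref{thm:universal} shows that every continuous adapted process starting from zero can be written as $F(t,\X_t)$, where $[X]=0$, $F\in C^{0,1}$ is linear in $\eta$ and $D^{\delta_0}F=0$. Thus the structural assumptions in b) and the domination in c) cannot simply be dropped.
\item For finite quadratic variation processes, the condition $\int_0^Tm_K(t,\e)^2dt=O(\e)$ suffices (Theorem \ref{thm:support}). This includes both cases of b). No weaker rate suffices, even if $F$ does not depend on time and $[X]=0$ (Theorem \ref{thm:sharp}).
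\item For Brownian motion, Theorem \ref{thm:BM} extends d) to every $F\in C^1(B)$ and identifies the $F$ that give a Dirichlet process.
\end{itemize}

Section \ref{sec:pre} collects notations and tools. Section \ref{sec:energy} introduces the Lipschitz energy and evaluates it for several classes of processes. The decomposition theorems are proved in Section \ref{sec:main} and the counterexamples are built in Section \ref{sec:counter}. Section \ref{sec:BM} deals with Brownian motion. A functional of a shorter window $C([-\tau,0])$ is a particular functional on $B$, so all our sufficient conditions apply to it.

\section{Preliminaries}\label{sec:pre}

We write $\E_s=\E[\,\cdot\,|\F_s]$, and $\varpi_Y$ for the modulus of continuity of $Y$. The abbreviation ucp means uniform convergence on $[0,T]$ in probability. Convergence \emph{on} an event means convergence after multiplication by its indicator. For conditional expectations depending on a time parameter we always take jointly measurable versions. The letter $W$ denotes a standard $(\F_t)$-Brownian motion, whose existence is assumed only where it appears. For $0<\e<T$ we put
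\[
\Delta_sY=Y_{s+\e}-Y_s,\qquad I^\e_t(Z_s)=\frac1\e\int_0^{t\wedge(T-\e)}Z_s\,ds .
\]
Then $|[Y,N]^\e_t-I^\e_t(\Delta_sY\Delta_sN)|\le\varpi_Y(\e)\varpi_N(\e)$ for $t\le T$.

We use the following standard facts, see \cite{RV} and \cite[Sections 1 and 4]{DGR}. For continuous local martingales the covariation is the usual bracket. A continuous process $Y$ is \emph{strongly predictable} if $Y_{\cdot+\rho}$ is adapted for some $\rho>0$; such a process is martingale orthogonal. If continuous processes $X^1,\dots,X^n$ have all their mutual covariations, $H$ is continuous and $f\in C^1(\R^n)$, then
\begin{gather}
\int_0^\cdot H\,d[X^i,X^j]^\e\to\int_0^\cdot H\,d[X^i,X^j]\quad\text{ucp},\label{eq:H}\\
[f(X^1,\dots,X^n)]=\sum_{i,j}\int_0^\cdot(\partial_if\,\partial_jf)(X^1,\dots,X^n)\,d[X^i,X^j].\label{eq:chain}
\end{gather}

We localize by means of the sets
\begin{equation}\label{eq:K}
K=\{\eta\in B:\|\eta\|\le R,\ \varpi_\eta\le\varpi\},\qquad
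\Omega_K=\{\X_t\in K\text{ for all }t\in[0,T]\},
\end{equation}
where $R\ge1$ and $\varpi$ is a deterministic nondecreasing function with $\varpi(0+)=0$. If $X$ is continuous, tightness of its law allows us to make $\P(\Omega_K)$ arbitrarily close to $1$. The set $K$ is convex and compact. It is invariant under the map $S_\e\eta=\eta(\cdot\wedge(-\e))$, and $\|\eta-S_\e\eta\|\le\varpi(\e)$ on $K$. If $X$ is adapted, $S_\e\X_{s+\e}$ is $\F_s$-measurable. An $L$-Lipschitz function $g$ on $K$ has the $L$-Lipschitz \emph{McShane extension} $\eta\mapsto\inf_{\eta'\in K}(g(\eta')+L\|\eta-\eta'\|)$ to $B$.

A Lipschitz function of $\X_t$ is a function of $X|_{[0,t]}$ with the same Lipschitz constant, so the next lemma applies to it.

\begin{lem}\label{lem:approx}
Let $g$ be $1$-Lipschitz on $C([0,t])$. For $1\le j\le n$, let $\ell_j(x)$ be either $x(jt/n)$ or the mean of $x$ on $[(j-1)t/n,jt/n]$. There are smooth functions $f_n$ on $\R^n$, with bounded second derivatives, $\sum_j|\partial_jf_n|\le1$ and $\sup|f_n|\le\sup|g|$, such that
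\[
|f_n(\ell_1(x),\dots,\ell_n(x))-g(x)|\le\varpi_x(2t/n)+1/n .
\]
\end{lem}
\begin{proof}
For $y\in\R^n$, let $\iota(y)$ interpolate linearly the values $y_j$ at the points $jt/n$, and equal $y_1$ on $[0,t/n]$. The map $\iota$ is a contraction for the uniform norms, and $\|\iota(\ell(x))-x\|\le\varpi_x(2t/n)$. Take for $f_n$ a mollification of $g\circ\iota$ at scale $1/n$.
\end{proof}

The next statement is the Banach--Steinhaus theorem \cite[Theorems 2.4 and 2.6]{Ru} for maps with values in $L^0(\Omega)$.

\begin{lem}\label{lem:BS}
Let $(L_\lambda)$ be a family of linear maps from a Banach space $E$ to the space of real random variables, each continuous for convergence in probability. If $(L_\lambda x)_\lambda$ is bounded in probability for every $x\in E$, then so is $(L_\lambda x)_{\lambda,\ \|x\|\le1}$.
\end{lem}

\begin{lem}\label{lem:comp}
Let $N$ be a continuous martingale with $N_0=0$ and $[N]_T$ bounded. For each $\e$, let $U^\e$ be a measurable process such that $U^\e_s$ is $\F_{s+\e}$-measurable and $|U^\e_s|\le u_\e$, where $\E u_\e^4\to0$. Then
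\[
I^\e(U^\e_s\Delta_sN)-I^\e\big(\E_s[U^\e_s\Delta_sN]\big)\to0\quad\text{ucp}.
\]
In particular, $Q^\e:=I^\e(\E_s[(\Delta_sN)^2])\to[N]$ ucp.
\end{lem}
\begin{proof}
Put $Z_s=U^\e_s\Delta_sN-\E_s[U^\e_s\Delta_sN]$ for $s\le T-\e$, and $Z_s=0$ afterwards. For $\theta\in[0,\e[$, the sums $\sum_{0\le i<n}Z_{\theta+i\e}$ form a martingale in $n$. Let $Z^*_\theta$ be its maximal absolute value. The inequalities of Doob and Burkholder give
\[
\E(Z^*_\theta)^2\le4\,\E\Big[u_\e^2\sum_i(\Delta_{\theta+i\e}N)^2\Big]\le C\|u_\e\|_{L^4}^2\|N_T\|_{L^4}^2 .
\]
Since $\sup_t|I^\e_t(Z_s)|\le\e^{-1}\int_0^\e Z^*_\theta\,d\theta$, the first claim follows. For the second, take $U^\e_s=\Delta_sN$.
\end{proof}

\section{Notion of Lipschitz energy}\label{sec:energy}

For $\xi\in L^2(\F_T)$, let $\xi^c$ be the continuous part of the martingale $(\E_t\xi)_t$, and put
\[
V_s(\xi)=\E_s\big[(\xi^c_T-\xi^c_s)^2\big]=\E_s\big[\xi\,(\xi^c_T-\xi^c_s)\big].
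\]
We have $V_s(\xi)\le\operatorname{Var}(\xi|\F_s)$, with equality when $(\E_t\xi)_t$ is continuous. So in a Brownian filtration $V_s$ is just the conditional variance. The map $V_s:L^2\to L^1$ is continuous. If $N$ is a continuous square integrable martingale, it is orthogonal to the purely discontinuous martingales, and therefore
\begin{equation}\label{eq:CS}
\big|\E_s[\xi\,\Delta_sN]\big|\le V_s(\xi)^{1/2}\,\E_s[(\Delta_sN)^2]^{1/2}.
\end{equation}

\begin{dfn}\label{def:energy}
Let $\mathcal L$ be the set of Borel functions $G:[0,T]\times B\to[-1,1]$ that are $1$-Lipschitz in the second variable. A continuous adapted process $X$ has \textbf{finite Lipschitz energy} if the family
\[
\En_\e(G)=\frac1\e\int_0^{T-\e}V_s\big(G(s,\X_{s+\e})\big)\,ds,\qquad 0<\e<T,\quad G\in\mathcal L,
\]
is bounded in probability.
\end{dfn}

Only small $\e$ matter, because $\En_\e(G)\le T/\e$. The finite energy of Graversen and Rao \cite{GRao} and the condition of \cite{BR} bound the squared increments of $X$. Definition \ref{def:energy} discards what is known at time $s$, but it takes into account the whole path on $[s,s+\e]$.

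\begin{prop}\label{prop:osc}
Let $X=X'+X''$, where $X'$ is continuous and adapted, and $X''$ is continuous and strongly predictable. Put $o_s=\sup_{0\le u\le\e}|X'_{s+u}-X'_s|$. If $(I^\e_T(o_s^2))_\e$ is bounded in probability, then $X$ has finite Lipschitz energy. This applies when $X'$ is the sum of a continuous local martingale and a process whose paths have finite $2$-variation.
\end{prop}
\begin{proof}
For small $\e$, the variable $G(s,S_\e\X'_{s+\e}+\X''_{s+\e})$ is $\F_s$-measurable. It differs from $G(s,\X_{s+\e})$ by at most $2\wedge o_s$. Hence $\En_\e(G)\le I^\e_T(\E_sZ_s)$, where $Z_s=4\wedge o_s^2$. For $\Lambda>0$, the event $C_s=\{I^\e_{(s-\e)^+}(Z)\le\Lambda\}$ belongs to $\F_s$, and $I^\e_T(Z_s1_{C_s})\le\Lambda+4$. Thus $\E\,I^\e_T(1_{C_s}\E_sZ_s)\le\Lambda+4$, and Markov's inequality gives
\[
\P(\En_\e(G)>\Lambda^2)\le\P(I^\e_T(o_s^2)>\Lambda)+(\Lambda+4)\Lambda^{-2}.
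\]
This proves the first claim. The hypothesis on $X'$ is stable under sums. A local martingale stopped when its bracket reaches $n$ satisfies $\E I^\e_T(o_s^2)\le4n$, by Doob's inequality. For any path, grouping the times $s$ modulo $\e$ bounds $I^\e_T(o_s^2)$ by the supremum over subdivisions of the sum of squared increments.
\end{proof}

\begin{prop}\label{prop:gauss}
Let $X_t=\int_0^tk(t,u)\,dW_u$ be continuous, with $k$ deterministic, and put
$\sigma^2(s,\e)=\max_{s\le t\le s+\e}\int_s^tk(t,u)^2du$. Then $X$ has finite Lipschitz energy if and only if
\[
\sup_{0<\e<T}\ \frac1\e\int_0^{T-\e}\sigma^2(s,\e)\,ds<\infty .
\]
\end{prop}
\begin{proof}
Given $\F_s$, finitely many values of $X$ at times not exceeding $s+\e$ form a Gaussian vector, whose covariance matrix $\Sigma$ satisfies $|\Sigma_{ij}|\le\sigma^2(s,\e)$. Let $f$ be smooth with $\sum_j|\partial_jf|\le1$. By the Gaussian Poincar\'e inequality, the conditional variance of $f$ at this vector is at most $\E_s\langle\Sigma\nabla f,\nabla f\rangle\le\sigma^2(s,\e)$. Lemma \ref{lem:approx} then gives $V_s(G(s,\X_{s+\e}))\le\sigma^2(s,\e)$ for all $G\in\mathcal L$.

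Conversely, $X$ is continuous in $L^2$, so $(s,t)\mapsto\int_s^tk(t,u)^2du$ is continuous and bounded. Let $t(s)$ be the smallest maximizer in the definition of $\sigma^2(s,\e)$. Let $G_1(s,\eta)$ and $G_2(s,\eta)$ be the cosine and the sine of $\eta(t(s)-s-\e)$. By It\^o's representation theorem, $V_s$ is the conditional variance on functionals of $W$. Hence $\En_\e(G_1)+\En_\e(G_2)=I^\e_T(1-e^{-\sigma^2(s,\e)})$. This is deterministic and is at least a fixed positive multiple of $I^\e_T(\sigma^2(s,\e))$.
\end{proof}

\begin{ese}\label{ex:conv}
Let $X_t=\int_0^t\kappa(t-u)\,dW_u$ with $\kappa$ H\"older continuous; such convolutions are studied in \cite{ER,CJMS}. Here $\sigma^2(s,\e)\le\e\sup\kappa^2$, so the Lipschitz energy is finite. Moreover $V_s(\Delta_sX-\kappa(0)\Delta_sW)\le\e\,\varpi_\kappa(\e)^2$. By Lemma \ref{lem:comp} and \eqref{eq:CS}, $X$ is weak Dirichlet with $M=\kappa(0)W$.

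Suppose that $\e^{-1}\int_0^{T/2}(\kappa(u+\e)-\kappa(u))^2du$ is unbounded, as for a Weierstrass function of exponent less than $1/2$. Then $\E[X]^\e_T$ is unbounded. Since $X$ is Gaussian, $\E([X]^\e_T)^2\le3(\E[X]^\e_T)^2$. By the Paley--Zygmund inequality, $[X]^\e_T$ is not bounded in probability.
\end{ese}

\section{Transformation of window weak Dirichlet processes}\label{sec:main}

\subsection{A preliminary reduction}

Let $Y_t=F(t,\X_t)$ and $\alpha=D^{\delta_0}F$. Decomposition \eqref{eq:FD} says that
\begin{equation}\label{eq:goal}
[Y,N]=\int_0^\cdot\alpha(s,\X_s)\,d[M,N]_s
\end{equation}
for all continuous local martingales $N$. The approximate brackets are defined path by path. To prove \eqref{eq:goal} we may therefore suppose that $N$ is as in Lemma \ref{lem:comp}, and argue on an event $\Omega_K$ as in \eqref{eq:K}. As in \cite{BLT}, which follows \cite{GR}, we first compare the path with the stopped path.

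\begin{lem}\label{lem:reduce}
Let $F$ be continuous, and put $R^\e_s=F(s+\e,\X_{s+\e})-F(s+\e,S_\e\X_{s+\e})$. Then $[Y,N]^\e-I^\e(R^\e_s\Delta_sN)\to0$ ucp on $\Omega_K$.
\end{lem}
\begin{proof}
The variable $\Delta_sY-R^\e_s=F(s+\e,S_\e\X_{s+\e})-F(s,\X_s)$ is $\F_s$-measurable. On $\Omega_K$ it is bounded by a deterministic $c_\e\to0$, since $\|S_\e\X_{s+\e}-\X_s\|\le\varpi(\e)$ and $F$ is uniformly continuous on $[0,T]\times K$. Its truncation $U^\e_s$ at $\pm c_\e$ satisfies $\E_s[U^\e_s\Delta_sN]=0$. Apply Lemma \ref{lem:comp}.
\end{proof}

\subsection{On the Fukushima decomposition for all $C^{0,1}$ functionals}

\begin{thm}\label{thm:main}
For a continuous adapted process $X$ the following are equivalent.
\begin{enumerate}
\item[i)] $X$ is a weak Dirichlet process with finite Lipschitz energy.
\item[ii)] $X$ is a weak Dirichlet process and \eqref{eq:FD} holds for every $F\in C^{0,1}$.
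\item[iii)] $F(\cdot,\X)$ is a weak Dirichlet process for every $F\in C^{0,1}$.
\end{enumerate}
In that case the approximate brackets in \eqref{eq:goal} converge ucp.
\end{thm}

Clearly ii) implies iii). We prove the two other implications.

\begin{proof}[Proof that i) implies ii)]
Fix $F$, $N$, $K$ and $\delta>0$. Choose a bounded Lipschitz function $\beta$ on $[0,T]\times B$ with $|\alpha-\beta|\le\delta$ on $[0,T]\times K$. On that set define
\[
H_\e(t,\eta)=F(t,\eta)-F(t,S_\e\eta)-\beta(t,S_\e\eta)\big(\eta(0)-\eta(-\e)\big).
\]
Then $c_\e:=\sup|H_\e|\to0$.

\emph{Step 1: for small $\e$, every $H_\e(t,\cdot)$ is $3\delta$-Lipschitz on $K$.} Let $\eta_\lambda=\eta+\lambda\zeta$, $0\le\lambda\le1$, be a segment in $K$. The map $\lambda\mapsto H_\e(t,\eta_\lambda)$ is Lipschitz, and its derivative is almost everywhere
\begin{align*}
&\big\langle DF(t,\eta_\lambda)-DF(t,S_\e\eta_\lambda),\zeta\big\rangle\\
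&+\big\langle DF(t,S_\e\eta_\lambda),\zeta-S_\e\zeta\big\rangle-\beta(t,S_\e\eta_\lambda)\big(\zeta(0)-\zeta(-\e)\big)\\
&-\big(\eta_\lambda(0)-\eta_\lambda(-\e)\big)\tfrac{d}{d\lambda}\beta(t,S_\e\eta_\lambda).
\end{align*}
The first line is $o(1)\|\zeta\|$, uniformly, because $DF$ is uniformly continuous on $[0,T]\times K$. The third line is bounded by $\varpi(\e)\operatorname{Lip}(\beta)\|\zeta\|$. The function $\zeta-S_\e\zeta$ vanishes on $[-T,-\e]$, equals $\zeta(0)-\zeta(-\e)$ at $0$, and is bounded by $2\|\zeta\|$. So the second line is bounded by $2(\delta+m_K(t,\e))\|\zeta\|$. The continuous functions $(t,\eta)\mapsto|DF(t,\eta)|([-\e,0[)$ decrease to $0$ as $\e\downarrow0$. By Dini's theorem $\sup_tm_K(t,\e)\to0$, which proves the claim.

Extend $H_\e(t,\cdot)$ to $B$ by McShane's formula and truncate at $\pm c_\e$. For small $\e$ we have $c_\e\le3\delta$. Hence $G_\e(s,\eta)=H_\e(s+\e,\eta)/(3\delta)$, set equal to $0$ for $s>T-\e$, belongs to $\mathcal L$. Let $\bar X$ be $X$ truncated at $\pm R$. Then $\bar X_t=R\,G_0(\X_t)$ for a time independent $G_0\in\mathcal L$. With $b^\e_s=\beta(s+\e,S_\e\X_{s+\e})$, which is $\F_s$-measurable, we have on $\Omega_K$
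\begin{equation}\label{eq:split}
R^\e_s=3\delta\,G_\e(s,\X_{s+\e})+b^\e_s\,\Delta_s\bar X .
\end{equation}
Lemma \ref{lem:comp} applies to both terms on the right.

\emph{Step 2: the first term.} By \eqref{eq:CS} and the Cauchy--Schwarz inequality,
\[
I^\e_T\Big(\big|\E_s[3\delta\,G_\e(s,\X_{s+\e})\Delta_sN]\big|\Big)\le3\delta\,\big(\En_\e(G_\e)\,Q^\e_T\big)^{1/2}.
\]

\emph{Step 3: the second term.} Put $\Gamma^\e=I^\e(\E_s[\Delta_s\bar X\Delta_sN])$, so that $I^\e(\E_s[b^\e_s\Delta_s\bar X\Delta_sN])=\int_0^\cdot b^\e\,d\Gamma^\e$. Since $[X,N]=[M,N]$, Lemma \ref{lem:comp} shows that $\Gamma^\e_t\to[M,N]_t$ in probability on $\Omega_K$, for each $t$. By \eqref{eq:CS}, the total variation of $\Gamma^\e$ on $[u,v]$ is at most
\[
R\,\En_\e(G_0)^{1/2}\,(Q^\e_v-Q^\e_u)^{1/2}.
\]
Here $\En_\e(G_0)$ is bounded in probability and $Q^\e$ converges ucp to the continuous process $[N]$. It follows that $\Gamma^\e\to[M,N]$ ucp on $\Omega_K$, and that the total variations of the $\Gamma^\e$ are bounded in probability. Moreover $b^\e$ converges uniformly to the continuous process $b_s=\beta(s,\X_s)$. Approximating $b$ by step functions, we get $\int_0^\cdot b^\e d\Gamma^\e\to\int_0^\cdot b\,d[M,N]$ ucp on $\Omega_K$.

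By Lemma \ref{lem:reduce}, \eqref{eq:split} and Steps 2 and 3, we have on $\Omega_K$
\[
\sup_{t\le T}\Big|[Y,N]^\e_t-\int_0^t\alpha(s,\X_s)\,d[M,N]_s\Big|
\le\delta\Big(3\big(\En_\e(G_\e)Q^\e_T\big)^{1/2}+\big([M]_T[N]_T\big)^{1/2}\Big)+r_\e,
\]
where $r_\e\to0$ in probability for fixed $\delta$. By i), the factor of $\delta$ is bounded in probability, uniformly in $\delta$ and small $\e$. Let $\e\to0$, then $\delta\to0$, and finally $\P(\Omega_K)\to1$.
\end{proof}

\begin{proof}[Proof that iii) implies i)]
The choice $F(t,\eta)=\eta(0)$ shows that $X$ is weak Dirichlet.

\emph{Step 1: a uniform bound.} Let $E$ be the Banach space of those $F\in C^{0,1}$ for which $\|F\|_E=\sup|F|\vee\sup\|DF\|$ is finite. Let $\mathcal H$ be the Hilbert space of continuous square integrable martingales starting from $0$. The map $(F,N)\mapsto[F(\cdot,\X),N]^\e_T$ is bilinear and bounded by $4T\e^{-1}\|F\|_E\sup_t|N_t|$. For fixed $(F,N)$ these variables converge in probability as $\e\to0$, so they are bounded in probability over $\e>0$. Apply Lemma \ref{lem:BS} first in $F$, for fixed $N$, and then in $N$. We obtain
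\[
\pi(\lambda):=\sup\Big\{\P\big(|[F(\cdot,\X),N]^\e_T|>\lambda\big):\ \e>0,\ \|F\|_E\le1,\ \|N\|_{\mathcal H}\le1\Big\}\xrightarrow[\lambda\to\infty]{}0 .
\]

\emph{Step 2: well separated times.} Fix $G\in\mathcal L$ and $\e$, and put $v(s)=V_s(G(s,\X_{s+\e}))\in[0,1]$. Let $s_1<\dots<s_p$ be deterministic points of $[\e,T-2\e]$ with $s_{i+1}-s_i\ge4\e$. We claim that, for $\Lambda>0$,
\begin{equation}\label{eq:sep}
\P\Big(\sum_iv(s_i)>\Lambda\Big)\le\pi_1(\Lambda):=\pi\Big(\frac{\Lambda}{8\sqrt{\Lambda+1}}\Big)+\frac{4(\Lambda+1)}{\Lambda^2}.
\end{equation}
By Lemma \ref{lem:approx} and the continuity of $V_s$, we may replace $G(s_i,\X_{s_i+\e})$ by a variable $\xi_i=f_i((|J|^{-1}\int_JX_u\,du)_J)$. Here $J$ runs over finitely many subintervals of $[0,s_i+\e]$, and $f_i$ is smooth with $|f_i|\le1$ and $\sum_j|\partial_jf_i|\le1$. Write $v_i=V_{s_i}(\xi_i)$.

Let $\phi:\R\to[0,1]$ be continuous, supported in $[1,2]$, with integral $1/2$. Define
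\[
F(t,\eta)=\sum_i\phi\Big(\frac{t-s_i}\e\Big)f_i\Big(\Big(\frac1{|J|}\int_{J-t}\eta(r)\,dr\Big)_J\Big).
\]
The $i$-th term is understood to be zero unless $t\in[s_i+\e,s_i+2\e]$, in which case $J-t\subset[-T,0]$. Translations are continuous in $L^1$, so $F\in E$ and $\|F\|_E\le1$. We have $Y_t=F(t,\X_t)=\sum_i\phi((t-s_i)/\e)\,\xi_i$.

Let $\chi_i$ be the indicator of $\{v_1+\dots+v_{i-1}\le\Lambda\}$, and put
\[
N_t=\sum_i\chi_i\big((\xi_i^c)_{t\vee s_i}-(\xi_i^c)_{s_i}\big).
\]
This continuous martingale moves only on the intervals $[s_i,s_i+\e]$. Its increment $n_i$ on the $i$-th interval satisfies
\[
\E_{s_i}[n_i^2]=\E_{s_i}[\xi_in_i]=\chi_iv_i,\qquad\text{so that}\qquad\E N_T^2=\E\sum_i\chi_iv_i\le\Lambda+1 .
\]
If $t\in[s_i+\e,s_i+2\e]$, then $N_t-N_{t-2\e}=n_i$ and $N_{t+2\e}-N_t=0$. Therefore
\[
[Y,N]^{2\e}_T=\frac1{2\e}\int_0^TY_t\big((N_t-N_{t-2\e})-(N_{t+2\e}-N_t)\big)\,dt=\frac14\sum_i\xi_in_i .
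\]
By Step 1, $\P(\sum_i\xi_in_i>\Lambda/2)\le\pi(\Lambda/(8\sqrt{\Lambda+1}))$. The variables $\xi_in_i-\chi_iv_i$ are martingale differences. Since $|\xi_i|\le1$, their sum has second moment at most $\Lambda+1$. Finally, $\sum_iv_i>\Lambda$ implies $\sum_i\chi_iv_i>\Lambda$. Chebyshev's inequality now gives \eqref{eq:sep}.

\emph{Step 3: from sums to the integral.} Boundedness in probability is not preserved by averaging, so we sample the times independently. Consider the cells $[j\e,(j+1)\e[$ contained in $[\e,T-2\e]$. The rest of $[0,T-\e]$ contributes at most $3$ to $\En_\e(G)$. Divide the cells into five classes according to $j$ modulo $5$. Fix a class, and let $Z$ be $\e^{-1}$ times the integral of $v$ over its cells.

On an auxiliary probability space, choose one point $s_i$ uniformly in each of these cells, independently. These points are separated as in Step 2. For fixed $\omega$, the sum $\sum_iv(s_i)$ has mean $Z$ and variance at most $Z$. If $Z>2\Lambda\ge8$, it exceeds $\Lambda$ with auxiliary probability at least $1/2$. By Fubini's theorem and \eqref{eq:sep}, $\P(Z>2\Lambda)\le2\pi_1(\Lambda)$. Summing over the classes,
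\[
\P\big(\En_\e(G)>10\Lambda+3\big)\le10\,\pi_1(\Lambda),\qquad\Lambda\ge4 .
\]
The right-hand side depends neither on $\e$ nor on $G$, and it tends to $0$ as $\Lambda\to\infty$.
\end{proof}

\begin{cor}\label{cor:stable}
The weak Dirichlet processes with finite Lipschitz energy form the largest class of weak Dirichlet processes that is stable under all the maps $X\mapsto F(\cdot,\X)$, $F\in C^{0,1}$. If $X$ is in this class and $F(\cdot,\X)$ is a local martingale, then $A^F=0$ in \eqref{eq:FD}.
\end{cor}
\begin{proof}
Maximality follows from the implication from iii) to i), and the last claim from the uniqueness of the decomposition. To prove stability, let $Y=F(\cdot,\X)$. Its window is $\Y_t=\Psi(t,\X_t)$, where
\[
\Psi(t,\eta)(r)=F((t+r)^+,\theta_r\eta),\qquad\theta_r\eta=\eta((r+\cdot)\vee(-T)).
\]
The $\theta_r$ are contractions, and $\{\theta_r\eta\}_r$ is compact for each $\eta$. Hence $\Psi$ is continuous, and its derivative $\zeta\mapsto(\langle DF((t+r)^+,\theta_r\eta),\theta_r\zeta\rangle)_r$ is continuous in $(t,\eta)$ for the operator norm. So $(t,\eta)\mapsto F_1(t,\Psi(t,\eta))$ is of class $C^{0,1}$ whenever $F_1$ is. Thus $Y$ inherits property iii) from $X$.
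\end{proof}

\begin{rem}
Fr\'echet differentiability cannot be replaced by vertical differentiability, even for $X=W$. For a c\`adl\`ag path $x$, let $a_k(t,x)=2^k\int_{(t-2^{-k})^+}^tx_u\,du$. Let $T_k$ be the truncation at $\pm2^{-k/3}$, and put $F=a_0+\sum_{k\ge0}T_k(a_{k+1}-a_k)$. This functional is uniformly continuous on bounded sets. It does not depend on the value $x_t$, so its vertical derivative is zero. Almost surely $\varpi_W(2^{-k})\le2^{-k/3}$ for large $k$, so $F(t,W)-W_t$ has Lipschitz paths. The martingale part of $F(\cdot,W)$ is therefore $W$.
\end{rem}

\subsection{About the support predictability property}

When $X$ is only known to have finite quadratic variation, a restriction on $F$ is needed. The next proof uses the Cauchy--Schwarz argument of \cite[Section 2.2]{BLT}. The interest of the statement is that its rate is optimal, as Theorem \ref{thm:sharp} will show.

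\begin{thm}\label{thm:support}
Let $X$ be a weak Dirichlet process with finite quadratic variation. Let $F$ be continuous, with $F(t,\cdot)$ Fr\'echet differentiable for each $t$, and let $\Theta\subset[0,T]$ be finite. Suppose that, for every compact $K\subset B$, the function $D^{\delta_0}F$ is bounded and continuous on $([0,T]\setminus\Theta)\times K$, and
\begin{equation}\label{eq:SP}
\int_0^Tm_K(t,\e)^2\,dt=O(\e).
\end{equation}
Then \eqref{eq:FD} holds.
\end{thm}
\begin{proof}
On $\Omega_K$, the mean value theorem gives $R^\e_s=\langle DF(s+\e,\eta),\X_{s+\e}-S_\e\X_{s+\e}\rangle$ for some $\eta\in K$ with $\|\eta-\X_s\|\le\varpi(\e)$. Hence, for almost every $s$,
\[
|R^\e_s-\alpha(s,\X_s)\Delta_sX|\le a_\e(s)\,|\Delta_sX|+m_K(s+\e,\e)\,\varpi(\e),
\]
where the deterministic functions $a_\e$ are uniformly bounded and tend to $0$ uniformly outside any neighbourhood of $\Theta$. By \eqref{eq:SP} and the continuity of $[X]$, we get $I^\e_T(|R^\e_s-\alpha(s,\X_s)\Delta_sX|^2)\to0$ in probability on $\Omega_K$. Lemma \ref{lem:reduce} and the Cauchy--Schwarz inequality give $[Y,N]^\e-\int_0^\cdot\alpha(s,\X_s)\,d[X,N]^\e_s\to0$ ucp. Since $[X]$ and $[N]$ are continuous, \eqref{eq:H} extends to integrands with bounded paths that are continuous outside $\Theta$. This proves \eqref{eq:goal}.
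\end{proof}

\begin{rem}
If $DF$ is continuous with values in $\mathcal D_a\oplus L^2$, then $m_K(t,\e)\le C_K\sqrt\e$ for small $\e$. In the other decomposition theorems of \cite{DGR}, $m_K$ is bounded and $\int_0^Tm_K\,dt=O(\e)$. In both cases \eqref{eq:SP} holds.
\end{rem}

\section{Transformation of windows of zero quadratic variation processes}\label{sec:counter}

\subsection{Some preliminary constructions}

For $f:\R\to\R$, put $|f|_*=\sup_{\e>0}\e^{-1/2}\|f(\cdot+\e)-f\|_{L^2(\R)}$. This seminorm is invariant under translations and dilations of the variable. The first part of the next lemma is the classical example showing that this critical Besov seminorm does not control the uniform norm.

\begin{lem}\label{lem:spike}
\begin{enumerate}
\item For every interval $J$ and every $\delta>0$ there is a continuous piecewise affine $\psi:\R\to[0,1]$, supported in $J$ and equal to $1$ on a subinterval, with $|\psi|_*\le\delta$. We call it a \emph{$\delta$-spike} on $J$.
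\item Let $X^k$, $k\ge1$, be adapted processes whose paths are Lipschitz on $\R$ and supported in $[0,T]$. If $\sum_k(\sup|X^k|+|X^k|_*)<\infty$ a.s., then $X=\sum_kX^k$ is continuous and adapted, and $[X]=0$.
\end{enumerate}
\end{lem}
\begin{proof}
1. Let $\varphi$ be the trapezoidal function equal to $1$ on $[-1/2,1/2]$ and to $0$ outside $[-1,1]$. Then $\e^{-1/2}\|\varphi(\cdot+\e)-\varphi\|_{L^2}\le C(\e^{1/2}\wedge\e^{-1/2})$. So $\psi=n^{-1}\sum_{j=1}^n\varphi(2^j\cdot)$ satisfies
\[
|\psi|_*\le\frac Cn\sup_{\e>0}\sum_{j}\big((2^j\e)^{1/2}\wedge(2^j\e)^{-1/2}\big)\le\frac{C'}n .
\]
Take $n$ large, then dilate and translate.

2. We have $([X]^\e_T)^{1/2}\le([X^1+\dots+X^k]^\e_T)^{1/2}+\sum_{j>k}|X^j|_*$. Let $\e\to0$ and then $k\to\infty$.
\end{proof}

A process $X$ as in item 2 is a Dirichlet process with $M=0$. For it, \eqref{eq:FD} would say that $F(\cdot,\X)$ is martingale orthogonal.

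\subsection{Linear functionals}

\begin{thm}\label{thm:universal}
Let $Y$ be any continuous adapted process with $Y_0=0$. There are a deterministic continuous map $t\mapsto\mu_t$ from $[0,T]$ to $L^1([-T,0])$ and a continuous adapted process $X$ with $[X]=0$ such that, almost surely,
\[
Y_t=\int_{-T}^0\mu_t(r)\,X_{t+r}\,dr,\qquad t\in[0,T].
\]
\end{thm}
\begin{proof}
We expand $Y$ in a series of delayed processes and store the coefficients as heights of spikes of $X$.

\emph{Step 1: expansion of $Y$.} Choose a strictly decreasing sequence $h_k=T2^{-n_k}$, $k\ge1$, with $n_k\in\mathbb N$ and $\P(\varpi_Y(3h_k)>4^{-k})\le2^{-k}$. Let $Y^0=0$. For $k\ge1$, let $Y^k$ interpolate linearly the values $Y^k_{ih_k}=Y_{(i-2)h_k}$. Then $\sup|Y^k-Y|\le\varpi_Y(3h_k)$, and $Y^k_t$ is $\F_{(t-h_k)^+}$-measurable. Let $\phi_{k,i}$ be the hat function of the grid $h_k\mathbb Z$ centred at $ih_k$. The grids are nested, so on $[0,T]$
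\[
Y^k-Y^{k-1}=\sum_{3\le i\le T/h_k}z_{k,i}\,\phi_{k,i}.
\]
Since $h_{k-1}\ge2h_k$, the coefficient $z_{k,i}$ is $\F_{(i-2)h_k}$-measurable. By the Borel--Cantelli lemma, $\max_i|z_{k,i}|=O(4^{-k})$ a.s.

\emph{Step 2: a biorthogonal system.} Order the pairs $(k,i)$ lexicographically. We construct piecewise affine functions $\psi_{k,i}$ and step functions $\rho_{k,i}$ by induction. Choose an interval $J\subset\,](i-2)h_k,(i-1)h_k[$ on which all the earlier $\psi$'s are affine and all the earlier $\rho$'s are constant. Let $\psi$ be an $h_k$-spike on the middle third of $J$. Let $\rho$ be the uniform probability density on an interval where $\psi=1$. With $w=|J|/3$, put
\[
\psi_{k,i}=\psi(\cdot+w)-2\psi+\psi(\cdot-w),\qquad
\rho_{k,i}=\tfrac16\big(\rho(\cdot+w)-2\rho+\rho(\cdot-w)\big).
\]
Both are supported in $J$, and $\int\psi_{k,i}\rho_{k,i}=1$. The first is orthogonal to constants and the second to affine functions. Hence $\int\psi_{k,i}\rho_{k',i'}=0$ for $(k,i)\ne(k',i')$. We also have $|\psi_{k,i}|\le2$, $|\psi_{k,i}|_*\le4h_k$ and $\|\rho_{k,i}\|_{L^1}\le1$.

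\emph{Step 3: conclusion.} The process $X^k=2^k\sum_iz_{k,i}\psi_{k,i}$ is adapted, and
\[
\sup|X^k|+|X^k|_*\le(2+4T)\,2^k\max_i|z_{k,i}|=O(2^{-k})\quad\text{a.s.}
\]
By Lemma \ref{lem:spike}, $X=\sum_kX^k$ has zero quadratic variation. By Step 2, $\int X_u\rho_{k,i}(u)\,du=2^kz_{k,i}$. Put
\[
\mu_t(r)=\sum_k2^{-k}\sum_i\phi_{k,i}(t)\,\rho_{k,i}(t+r).
\]
The series converges in $L^1$ uniformly in $t$, so $\mu$ is continuous. If $\phi_{k,i}(t)\ne0$, then $\rho_{k,i}$ is supported in $[0,t]$. Therefore $\int_{-T}^0\mu_t(r)X_{t+r}\,dr=\sum_k(Y^k_t-Y^{k-1}_t)=Y_t$.
\end{proof}

\begin{rem}
Take $Y=W$ and $F(t,\eta)=\int\mu_t\eta$. Then $F\in C^{0,1}$ and the stochastic integral in \eqref{eq:FD} vanishes, whereas $F(\cdot,\X)$ is a Brownian motion. So \eqref{eq:FD} can fail for a Dirichlet process even when $F(\cdot,\X)$ is a martingale. Together with Example \ref{ex:conv}, this shows that, among weak Dirichlet processes, neither of finite quadratic variation and finite Lipschitz energy implies the other.
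\end{rem}

\subsection{Optimality of the rate}

\begin{thm}\label{thm:sharp}
Let $m:\,]0,T]\to\,]0,\infty[$ be nondecreasing, with $\limsup_{\e\to0}m(\e)/\sqrt\e=\infty$. There are a continuous process $X$, adapted to $W$ and with $[X]=0$, and a function $F\in C^1(B)$ with
\[
|DF(\eta)|\big([-\e,0]\big)\le m(\e),\qquad\eta\in B,\quad0<\e\le T,
\]
such that $[F(\X),W]^\e_{T/2}$ is not bounded in probability as $\e\to0$. In particular, $F(\X)$ is not weak Dirichlet and does not have finite quadratic variation.
\end{thm}
\begin{proof}
\emph{Step 1: the process.} Let $a_k=1/k!$. We choose $h_k\le T/6$, decreasing to $0$, by induction, and we write $h=h_k$ when $k$ is fixed. For $1\le i\le T/h-1$, let $\psi_{k,i}$ be an $h$-spike on $[ih,ih+h/k]$ and let $\chi_{k,i}$ be the indicator of $\{W_{ih}>W_{(i-1)h}\}$. Put $X^k=a_k\sum_i\chi_{k,i}\psi_{k,i}$. The paths of $X^1+\dots+X^{k-1}$ have a deterministic Lipschitz bound $L_k$. We require
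\begin{equation}\label{eq:hk}
L_kh_k\le a_k/k,\qquad a_k\,m(h_k)\ge k\sqrt{h_k},
\end{equation}
which is possible by the hypothesis on $m$. Since $0\le X^k\le a_k$ and $|X^k|_*\le Ta_k$, the process $X=\sum_kX^k$ has zero quadratic variation.

\emph{Step 2: reading the spikes.} Let $O_k(\eta)$ be the maximum minus the minimum of $\eta$ on $[-2h,-h]$, and put $U^k_t=O_k(\X_t)/a_k$. Let $\bar U^k_t=\chi_{k,i}$ for $t\in[(i+1)h,(i+2)h[$, and $\bar U^k_t=0$ for $t<2h$. Outside a set of times of measure at most $T/k$, the oscillation of $X^k$ on $[t-2h,t-h]$ equals $a_k\bar U^k_t$. By \eqref{eq:hk} and $\sum_{j>k}a_j\le a_k/k$, the oscillation of $X-X^k$ on that interval is at most $2a_k/k$. Thus $\|U^k-\bar U^k\|_{L^2([0,T])}\to0$ uniformly in $\omega$, and
\[
\sqrt h\,\big|[U^k-\bar U^k,W]^{3h}_{T/2}\big|\le2\,\|U^k-\bar U^k\|_{L^2([0,T])}\big([W]^{3h}_T\big)^{1/2}\to0\quad\text{in probability}.
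\]
The variables $\sqrt h\,[\bar U^k,W]^{3h}_{T/2}$ are bounded in $L^2(\Omega)$, because $0\le\bar U^k\le1$. If $s+3h\in[(i+1)h,(i+2)h[$, then $[s,s+3h]$ contains $[(i-1)h,ih]$. Hence
\[
\E\big[(\bar U^k_{s+3h}-\bar U^k_s)(W_{s+3h}-W_s)\big]=\E\big[(W_{ih}-W_{(i-1)h})^+\big]=\sqrt{h/(2\pi)} .
\]
So these variables all have mean $T/(6\sqrt{2\pi})$. It follows that $\sqrt{h_k}\,[U^k,W]^{3h_k}_{T/2}$ does not tend to $0$ in probability.

\emph{Step 3: the functional.} Let $E$ be the Banach space of those $F\in C^1(B)$ with $F(0)=0$ and
\[
\|F\|_E=\sup_{\eta\in B,\ 0<\e\le T}|DF(\eta)|([-\e,0])/m(\e)<\infty .
\]
As $p\to\infty$, the functions
\[
F_{k,p}(\eta)=\frac{m(h)}p\log\Big(\frac1{h^2}\int_{-2h}^{-h}e^{p\eta(r)}dr\int_{-2h}^{-h}e^{-p\eta(r)}dr\Big)
\]
converge pointwise to $m(h)O_k$, and $0\le F_{k,p}\le m(h)O_k$. The derivative of $F_{k,p}$ is $m(h)$ times the difference of two probability densities on $[-2h,-h]$. Since $m$ is nondecreasing, $\|F_{k,p}\|_E\le2$.

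Suppose that $([F(\X),W]^{3h_k}_{T/2})_k$ were bounded in probability for every $F\in E$. By Lemma \ref{lem:BS} and dominated convergence in $p$, so would be $(a_km(h_k)[U^k,W]^{3h_k}_{T/2})_k$. By \eqref{eq:hk}, this contradicts Step 2. Hence some $F\in E$ gives an unbounded sequence, and we may normalize it so that $\|F\|_E=1$.
\end{proof}

\section{Transformation of the window Brownian motion}\label{sec:BM}

For fixed $t>0$, the square of $\|\W_{t+\e}-\W_t\|$ is of order $\e\log(1/\e)$. The window Brownian motion therefore has no global quadratic variation in the sense of \cite{DGR1}, and a Taylor expansion does not suffice to compute $[F(\W)]$. The logarithm disappears, however, after composition with any real Lipschitz function.

\begin{lem}\label{lem:shift}
If $g:B\to\R$ is $1$-Lipschitz and $0\le t<t+\e\le T$, then $\E|g(\W_{t+\e})-g(\W_t)|^2\le12\,\e$.
\end{lem}
\begin{proof}
Put $L=t+\e$. There is a $1$-Lipschitz function $\tilde g$ on $C([0,L])$ such that $g(\W_L)=\tilde g(W)$ and $g(\W_t)=\tilde g(W_{(\cdot-\e)^+})$. Moving the last piece of the path to the front, we define
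\[
W'_v=W_{t+(v\wedge\e)}-W_t+W_{(v-\e)^+},\qquad0\le v\le L .
\]
This is again a Brownian motion. By Doob's inequality, $\|\tilde g(W')-g(\W_t)\|_{L^2}\le2\sqrt\e$. Moreover $W'_v-W_v$ is the difference of two increments of $W$ over intervals of length at most $\e$. Hence $|\E[W_u(W'_v-W_v)]|\le\e$ for all $u,v$.

We use the Gaussian interpolation formula, see \cite[Section 7.2]{Ve}. If $Z^\lambda$ is a centred Gaussian vector with covariance $(1-\lambda)\Sigma^0+\lambda\Sigma^1$, and $\Phi$ is of class $C^2$ with derivatives of polynomial growth, it reads
\[
\E\Phi(Z^1)-\E\Phi(Z^0)=\frac12\sum_{a,b}(\Sigma^1_{ab}-\Sigma^0_{ab})\int_0^1\E\,\partial_a\partial_b\Phi(Z^\lambda)\,d\lambda .
\]
Let $f=f_n$ be given by Lemma \ref{lem:approx} for $\tilde g$. Let $\xi$ and $\xi'$ be the vectors of values of $W$ and $W'$ at the points $jL/n$. Take $Z^0=(\xi,\xi)$, $Z^1=(\xi,\xi')$ and $\Phi(x,y)=f(x)f(y)$. The diagonal blocks of $\Sigma^0$ and $\Sigma^1$ agree, and the other entries differ by at most $\e$. Since $\sum_j|\partial_jf|\le1$, we get $|\E f(\xi)f(\xi')-\E f(\xi)^2|\le\e$, and so $\E|f(\xi')-f(\xi)|^2\le2\e$. Letting $n\to\infty$ gives $\|\tilde g(W')-\tilde g(W)\|_{L^2}\le\sqrt{2\e}$. Finally, $(2+\sqrt2)^2<12$.
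\end{proof}

\begin{thm}\label{thm:BM}
For every $F\in C^1(B)$, the process $F(\W)$ has finite quadratic variation, and
\begin{equation}\label{eq:QV}
[F(\W)]_t=\int_0^t\sum_{a\in[-s,0]}\big(DF(\W_s)(\{a\})\big)^2\,ds .
\end{equation}
It is a Dirichlet process if and only if, $ds\,d\P$-almost everywhere, $DF(\W_s)$ has no atom in $[-s,0[$.
\end{thm}
\begin{proof}
Denote the right-hand side of \eqref{eq:QV} by $q_t(F)$.

\emph{Step 1: cylindrical functions.} If $\nu$ is a signed measure without atoms, then
\[
\E\langle\nu,\W_{s+\e}-\W_s\rangle^2\le\e\,(|\nu|\otimes|\nu|)\{(r,r'):|r-r'|<\e\}=o(\e)
\]
uniformly in $s$, so $[\langle\nu,\W\rangle]=0$. For $a\le0$ we have $[W_{\cdot+a}]_t=(t+a)^+$. For $a<b\le0$ we have $[W_{\cdot+a},W_{\cdot+b}]=0$, by strong predictability in the filtration $(\F_{(t+b)^+})$. So if $\nu_1,\dots,\nu_n$ have finitely many atoms, then
\[
[\langle\nu_i,\W\rangle,\langle\nu_j,\W\rangle]_t=\sum_a\nu_i(\{a\})\,\nu_j(\{a\})\,(t+a)^+ .
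\]
By \eqref{eq:chain}, formula \eqref{eq:QV} holds for $\tilde F=f(\langle\nu_1,\cdot\rangle,\dots,\langle\nu_n,\cdot\rangle)$ with $f\in C^1(\R^n)$.

\emph{Step 2: approximation.} Fix $K$ as in \eqref{eq:K} and $\delta>0$. We find such an $\tilde F$ with $\|DF-D\tilde F\|\le\delta$ on $K$. The set $DF(K)$ is compact. So there are measures $\mu_1,\dots,\mu_p$, each with finitely many atoms, such that every element of $DF(K)$ is within $\delta/4$ of one of them. Let $\nu$ be the sum of the Lebesgue measure and the $|\mu_j|$. Let $(\phi_l)$ be the hat functions of a regular grid of $[-T,0]$, and put
\[
P\eta=\sum_l\phi_l\,\frac{\int\eta\,\phi_l\,d\nu}{\int\phi_l\,d\nu}.
\]
The operator $P$ is a contraction on $B$ and on $L^1(\nu)$, and its adjoint satisfies $P^*(u\nu)=(Pu)\nu$ for $u\in L^1(\nu)$. As the mesh tends to $0$, $P\eta\to\eta$ uniformly on compact subsets of $B$. By density, $Pu\to u$ in $L^1(\nu)$, so $P^*\mu_j\to\mu_j$. For a fine grid we thus have $\|P^*\mu-\mu\|\le3\delta/4$ on $DF(K)$, and $\|DF(P\eta)-DF(\eta)\|\le\delta/4$ on $K$. The function $\tilde F=F\circ P$ has the required form, and $D\tilde F(\eta)=P^*DF(P\eta)$ is within $\delta$ of $DF(\eta)$ on $K$.

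\emph{Step 3: conclusion.} Since $K$ is convex, $F-\tilde F$ is $\delta$-Lipschitz on $K$. Let $g$ be its McShane extension. On $\Omega_K$,
\[
\Big|\sqrt{[F(\W)]^\e_t}-\sqrt{[\tilde F(\W)]^\e_t}\Big|\le\sqrt{[g(\W)]^\e_T},\qquad
\Big|\sqrt{q_t(F)}-\sqrt{q_t(\tilde F)}\Big|\le\delta\sqrt T .
\]
By Lemma \ref{lem:shift}, $\E[g(\W)]^\e_T\le12T\delta^2$. Let $\e\to0$, then $\delta\to0$, and finally $\P(\Omega_K)\to1$. This gives \eqref{eq:QV}.

By Proposition \ref{prop:osc} and Theorem \ref{thm:main}, \eqref{eq:FD} holds for $X=W$. Therefore
\[
[A^F]_t=[F(\W)]_t-\int_0^t\big(D^{\delta_0}F(\W_s)\big)^2ds=\int_0^t\sum_{a\in[-s,0[}\big(DF(\W_s)(\{a\})\big)^2ds .
\]
The last claim follows from the uniqueness of the decomposition.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} E.~Bandini and F.~Russo. Weak Dirichlet processes and generalized martingale problems. arXiv:2205.03099.

\bibitem{BLT} B.~Bouchard, G.~Loeper and X.~Tan. A $\mathbb C^{0,1}$-functional It\^o's formula and its applications in mathematical finance. \emph{Stochastic Process. Appl.} 148 (2022), 299--323. arXiv:2101.03759.

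\bibitem{BV} B.~Bouchard and M.~Vallet. It\^o--Dupire's formula for $\mathbb C^{0,1}$-functionals of c\`adl\`ag weak Dirichlet processes. arXiv:2110.03406.

\bibitem{CJMS} F.~Coquet, A.~Jakubowski, J.~M\'emin and L.~S\l omi\'nski. Natural decomposition of processes and weak Dirichlet processes. In \emph{S\'eminaire de Probabilit\'es XXXIX}, Lecture Notes in Math. 1874, Springer, 2006, 81--116.

\bibitem{DGR} C.~Di Girolami and F.~Russo. Generalized covariation and extended Fukushima decompositions for Banach valued processes. Application to windows of Dirichlet processes. arXiv:1105.4419.

\bibitem{DGR1} C.~Di Girolami and F.~Russo. Generalized covariation for Banach space valued processes, It\^o formula and applications. arXiv:1012.2484.

\bibitem{ER} M.~Errami and F.~Russo. $n$-covariation, generalized Dirichlet processes and calculus with respect to finite cubic variation processes. \emph{Stochastic Process. Appl.} 104 (2003), 259--299.

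\bibitem{GR} F.~Gozzi and F.~Russo. Weak Dirichlet processes with a stochastic control perspective. \emph{Stochastic Process. Appl.} 116 (2006), 1563--1583.

\bibitem{GRao} S.~E.~Graversen and M.~Rao. Quadratic variation and energy. \emph{Nagoya Math. J.} 100 (1985), 163--180.

\bibitem{Ru} W.~Rudin. \emph{Functional Analysis}. Second edition, McGraw-Hill, 1991.

\bibitem{RV} F.~Russo and P.~Vallois. Elements of stochastic calculus via regularization. In \emph{S\'eminaire de Probabilit\'es XL}, Lecture Notes in Math. 1899, Springer, 2007, 147--185.

\bibitem{Ve} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
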